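\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thh}{Theorem}[section]
\newtheorem{cor}[thh]{Corollary}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Markov-type inequalities for higher derivatives\\ in integral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Among the real polynomials of degree at most $n$ that are bounded by $1$ on $[-1,1]$, the Chebyshev polynomial is shown to maximize $\int_{-1}^1\Phi(|P^{(k)}|)$ for every $1\le k\le n$ and every nondecreasing convex function $\Phi$. This proves a conjecture of Bojanov, and gives V.~A.~Markov's inequality with the exact constant when the derivative is measured in any $L^p$ norm, $p\ge1$. A local form of the result leads to asymptotically sharp $L^p$ Markov-type inequalities for real rational functions.
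\end{abstract}

\tableofcontents

\section{Introduction}

Let $T_n(x)=\cos(n\arccos x)$, and let $\|\cdot\|$ be the supremum norm on $[-1,1]$. By the theorems of A.~A.~Markov ($k=1$) and V.~A.~Markov ($k\ge2$), every polynomial $P$ of degree at most $n$ satisfies
\begin{equation}\label{markov}
\|P^{(k)}\|\le \|T_n^{(k)}\|\,\|P\|,\qquad 1\le k\le n.
\end{equation}
The history and the known proofs of this inequality are described in \cite{Sh1}. It is the model for sharp estimates near the endpoints of more general sets. For example, Kalmykov, Nagy and Totik \cite{KNT} found the asymptotically best constant for rational functions on a smooth Jordan arc, and it is V.~A.~Markov's constant rescaled by means of Green's functions. Much less is known about sharp constants in integral norms, see the survey \cite{KNTs}. For higher derivatives even the model inequality has been missing: it was not known how large $\|P^{(k)}\|_{L^p[-1,1]}$ can be when $\|P\|\le 1$.

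This question goes back to Erd\H os \cite{Er}, who conjectured in 1939 that $T_n$ has the longest graph among the real polynomials of degree at most $n$ with $\|P\|\le1$. That conjecture was settled by Kristiansen \cite{Kr} and Bojanov \cite{B1}, and in 1982 Bojanov \cite{B2} also proved
\[
\|P'\|_{L^p[-1,1]}\le \|T_n'\|_{L^p[-1,1]}\,\|P\|,\qquad 1\le p<\infty .
\]
He conjectured that $T_n$ is extremal for all derivatives, in the strong sense that
\begin{equation}\label{conj}
\int_{-1}^1\Phi(|P^{(k)}(x)|)\,dx\le \int_{-1}^1\Phi(|T_n^{(k)}(x)|)\,dx
\end{equation}
whenever $\|P\|\le 1$ and $\Phi$ is increasing and convex. The case $k=1$ is due to him; see his survey \cite{B3} for this circle of problems.

For $k\ge 2$ there have been partial results. Bojanov and Rahman \cite{BR} proved (\ref{conj}) for polynomials that have all their zeros in $[-1,1]$, and there is an analogue for oscillating perfect splines \cite{BN2}. Avvakumova \cite{Av} compared the second derivatives of Chebyshev and Zolotarev polynomials. The case $n=4$, $k=2$, without a condition on the zeros, is the subject of the recent paper \cite{Za} by Zavalani.

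In this paper we prove (\ref{conj}) for all $n$ and $k$. We show, moreover, that it holds separately on every interval of length at most $1$ adjoining an endpoint. This local form survives rescaling at the endpoints, and in that way we also obtain, on the segment, the $L^p$ version of the Markov-type inequality of \cite{KNT} for real rational functions.

\section{Results}

Polynomials and rational functions have real coefficients unless the contrary is said. Throughout, $\Phi$ is a real-valued nondecreasing convex function on $[0,\infty)$.

\begin{thh}\label{thmain}
Let $1\le k\le n$, and let $P$ be a polynomial of degree at most $n$ with $\|P\|\le1$. Then {\rm(\ref{conj})} holds. If $\Phi$ is strictly increasing, then equality occurs only for $P=\pm T_n$.
\end{thh}

\begin{cor}\label{corlp}
For $1\le k\le n$, $1\le p<\infty$ and all polynomials $P$ of degree at most $n$,
\begin{equation}\label{lp}
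\|P^{(k)}\|_{L^p[-1,1]}\le \|T_n^{(k)}\|_{L^p[-1,1]}\,\|P\|,
\end{equation}
with equality only for the constant multiples of $T_n$.
\end{cor}

For $p\to\infty$ this turns into (\ref{markov}). By the Hardy--Littlewood--P\'olya principle, inequality (\ref{lp}) is also true in any rearrangement invariant norm. The choice $\Phi(s)=\sqrt{1+s^2}$ extends Erd\H os' conjecture to derivatives: the graph of $P^{(k-1)}$ is not longer than that of $T_n^{(k-1)}$.

Unlike in (\ref{markov}), it is essential here that the coefficients are real. If $0<a<2$ and $\delta^2=a(2-a)$, then $P(x)=ax^2-1+i\delta x$ has norm $1$. As $a\to2$,
\[
\int_{-1}^1|P'|=2\int_0^1\sqrt{4a^2x^2+\delta^2}\,dx=4+\frac{\delta^2}{4}\log\frac1\delta+O(\delta^2),
\]
and this exceeds $\int_{-1}^1|T_2'|=4$.

The inequality in Theorem \ref{thmain} is a consequence of the following local result.

\begin{thh}\label{thlocal}
Let $k$, $n$ and $P$ be as in Theorem \ref{thmain}. Then for every $-1<t\le0$
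\begin{equation}\label{local}
\int_{-1}^t\Phi(|P^{(k)}(x)|)\,dx\le \int_{-1}^t\Phi(|T_n^{(k)}(x)|)\,dx,
\end{equation}
and the same is true for the integrals over $[-t,1]$.
\end{thh}

Integration with respect to $t$ shows that one may insert into (\ref{conj}) any weight $w\ge0$ that is nonincreasing on $(-1,0]$ and nondecreasing on $[0,1)$, for example the Chebyshev weight.

Letting $n\to\infty$ in Theorem \ref{thlocal} we get an inequality for entire functions of order $1/2$.

\begin{thh}\label{thentire}
Let $h$ be an entire function that is real on the real line and satisfies $|h(u)|\le \exp|\Im\sqrt u|$ for all $u\in\mathbb C$. Then for $k\ge1$ and $L>0$
\[
\int_0^L\Phi(|h^{(k)}(u)|)\,du\le\int_0^L\Phi\left(\left|\frac{d^k}{du^k}\cos\sqrt u\right|\right)du.
\]
\end{thh}

We now turn to rational functions whose poles lie in a fixed closed set $K\subset\overline{\mathbb C}\setminus[-1,1]$. Let $g(z,a)$ be the Green's function of $\overline{\mathbb C}\setminus[-1,1]$ with pole at $a$. Following \cite{KNT}, put
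\[
\Omega_a(\pm1)=\lim_{x\to\pm1,\ |x|<1}\sqrt{|x\mp1|}\,\frac{\partial g(x,a)}{\partial{\bf n}},
\]
where ${\bf n}$ is either of the two normals to the segment. For a rational function $R_n$ with $n$ poles set
\[
M_\pm=\sum_a\Omega_a(\pm1).
\]
Here $a$ runs through the poles of $R_n$, counted with multiplicity and including a possible pole at infinity.

\begin{thh}\label{thrat}
Let $k\ge1$, $1\le p<\infty$ and $kp>2$. If $R_n$ has $n$ poles, all lying in $K$, then
\begin{equation}\label{rat}
\int_{-1}^1|R_n^{(k)}|^p\le(1+o(1))\,c_{k,p}\left((2M_+)^{2kp-2}+(2M_-)^{2kp-2}\right)\|R_n\|^p,
\end{equation}
where
\[
c_{k,p}=\int_0^\infty\left|\frac{d^k}{du^k}\cos\sqrt u\right|^pdu,
\]
and $o(1)\to0$ as $n\to\infty$, uniformly in $R_n$.
\end{thh}

The condition $kp>2$ is just the condition for $c_{k,p}$ to be finite. If we take $p$-th roots and formally let $p\to\infty$, then the factor in (\ref{rat}) becomes $2^k\max(M_+,M_-)^{2k}/(2k-1)!!$, which is the one found in \cite{KNT}.

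The estimate (\ref{rat}) cannot be improved for any position of the poles.

\begin{thh}\label{thsharp}
For each $n$ let a system of $n$ points of $K$ be given, with repetitions allowed, which is symmetric with respect to the real line. Then there are rational functions $R_n$ with exactly these poles for which {\rm(\ref{rat})} is an asymptotic equality.
\end{thh}

The proofs are arranged as follows.
\begin{itemize}
\item In Section \ref{sprel} we recall the comparison functions $\cos(n\arccos x-c)$ of Schaeffer and Duffin \cite{SD}. They confine the pair $(P^{(j)}(x),P^{(j+1)}(x))$ to an ellipse depending on $x$.
\item These ellipses are not nested in general. Nevertheless, we show in Sections \ref{smid} and \ref{stwo} that $P$ at one point can be compared with a comparison function at another point, closer to the endpoint. This is the main step.
\item In Section \ref{sarch} we deduce that an interval on which $P^{(k)}$ keeps its sign, however long, contributes no more to the integral than one arch of a comparison function.
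\item In Section \ref{sproof} these arches are moved towards the endpoint, where they become the arches of $T_n^{(k)}$. This proves Theorem \ref{thlocal}.
\item Theorems \ref{thentire} and \ref{thrat} follow by rescaling in Section \ref{srat}. The case of equality in Theorem \ref{thmain}, as well as Theorem \ref{thsharp}, is treated in Section \ref{ssharp}.
\end{itemize}

\section{Preliminaries}\label{sprel}

\subsection{Two classical inequalities}

Let $P$ be of degree at most $n$ with $\|P\|\le1$. We shall use the Bernstein--Szeg\H o inequality
\begin{equation}\label{bs}
n^2P(x)^2+(1-x^2)P'(x)^2\le n^2,\qquad x\in[-1,1],
\end{equation}
and the endpoint estimate
\begin{equation}\label{end}
|P^{(j)}(-1)|\le|T_n^{(j)}(-1)|,\qquad 0\le j\le n.
\end{equation}
For $j\ge1$ the latter is strict unless $P=\pm T_n$. See \cite{BE} and \cite{Ri} for these facts.

If $k=n$, then $P^{(k)}$ is constant, and Theorems \ref{thmain} and \ref{thlocal} are contained in (\ref{end}). So, up to the end of Section \ref{sproof}, we fix $1\le k\le n-1$. We may also assume $\Phi(0)=0$, and then $\Phi(s)/s$ is nondecreasing.

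\subsection{The Schaeffer--Duffin majorants}

For $x\in(-1,1)$ write $x=-\cos\theta$, $0<\theta<\pi$, and put
\[
\sigma=1-x^2,\qquad N_j=n^2-j^2,\qquad Z(x)=e^{in\theta}=T(x)+iS(x).
\]
Thus $T=(-1)^nT_n$ and $S=-\sqrt\sigma\,T'/n$. The derivatives $Z_j=d^jZ/dx^j$ satisfy the differentiated Chebyshev equation
\begin{equation}\label{ode}
\sigma Z_{j+2}=(2j+1)xZ_{j+1}-N_jZ_j .
\end{equation}
For the Wronskians $W_j=\Im(\overline{Z_j}Z_{j+1})$ this gives $\sigma W_{j+1}=N_jW_j$. Since $W_0=n/\sqrt\sigma$, we obtain
\begin{equation}\label{wr}
W_j=nN_0\cdots N_{j-1}\,\sigma^{-j-1/2}>0,\qquad 0\le j\le n.
\end{equation}
In particular, these $Z_j$ do not vanish. Furthermore $W_n=T^{(n)}S^{(n+1)}$, so
\begin{equation}\label{snz}
S^{(n+1)}(x)\ne0,\qquad x\in(-1,1).
\end{equation}

Set $A_j=|Z_j|$ and $C_j=W_j/A_j$, so that
\begin{equation}\label{logder}
\frac{Z_{j+1}}{Z_j}=\frac{A_j'+iC_j}{A_j}.
\end{equation}
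For our fixed $k$ we also use the notation
\[
A=A_k,\qquad B=\frac{W_{k-1}}{A},\qquad D=\frac{A_{k-1}A_{k-1}'}{A^2},\qquad \rho=\frac{A^3}{W_k}.
\]
With it,
\begin{equation}\label{quot}
\frac{Z_{k-1}}{Z_k}=D-i\frac BA .
\end{equation}

\begin{prop}\label{pmono}
The functions $A_j$, $|A_j'|/A_j$, $C_j$ $(0\le j\le k)$, $B$ and $\rho$ are even, and they are nonincreasing on $(-1,0]$. In particular, $D\le0$ on $(-1,0]$. Moreover, $A(x)\to\infty$ as $x\to-1$.
\end{prop}

\begin{proof}
We have $A_0=1$ and $C_0=n/\sqrt\sigma$. For $j\ge1$ we use the known representation (see \cite{SD}, \cite{NNS})
\begin{equation}\label{Q}
A_j^2=\sigma^{1-2j}Q_j(\sigma),\qquad Q_j(\sigma)=\sum_{l=0}^{j-1}q_{j,l}\,\sigma^l,\quad q_{j,l}\ge0,
\end{equation}
which can be verified as follows. For $j=1$ it holds with $Q_1=n^2$. On multiplying (\ref{ode}) by $2\overline{Z_{j+1}}$ and taking real parts we get
\[
(\sigma^{2j+1}A_{j+1}^2)'=-N_j\sigma^{2j}(A_j^2)'.
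\]
Hence (\ref{Q}) for $j$ implies
\[
\sigma^{2j+1}A_{j+1}^2=q+N_j\sum_{l=0}^{j-1}\frac{2j-1-l}{l+1}\,q_{j,l}\,\sigma^{l+1}
\]
with a constant $q$, and $x\to-1$ shows that $q\ge0$.

By (\ref{Q}), $A_j^2$ is a nonzero combination of negative powers of $\sigma$ with nonnegative coefficients. So $A_j$ is even, logarithmically convex, and tends to infinity at $-1$. This gives the statements on $A_j$ and $|A_j'|/A_j$. Apart from positive constant factors, $C_j$, $B$ and $\rho$ are, respectively,
\[
\frac1{\sigma\sqrt{Q_j(\sigma)}},\qquad \frac1{\sqrt{Q_k(\sigma)}},\qquad
\left(\frac{Q_k(\sigma)}{\sigma^{k-1}}\right)^{3/2}\sigma^{(1-k)/2}.
\]
All three are nonincreasing functions of $\sigma$, and $\sigma$ increases on $(-1,0]$.
\end{proof}

\subsection{Ellipses and zero counting}

For $0\le j\le k$ and $x\in(-1,1)$ consider the filled ellipse
\[
E_j(x)=\left\{\bigl(\Re(wZ_j(x)),\Re(wZ_{j+1}(x))\bigr):\ |w|\le1\right\}\subset\mathbb R^2 .
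\]
By (\ref{logder}) it consists of the points $(u,v)$ with
\begin{equation}\label{ell1}
\frac{u^2}{A_j^2}+\frac{(v-uA_j'/A_j)^2}{C_j^2}\le1,
\end{equation}
the left-hand side being $|w|^2$. By (\ref{quot}), $E_{k-1}(x)$ is also given by
\begin{equation}\label{ell2}
\frac{v^2}{A^2}+\frac{(u-Dv)^2}{B^2}\le1 .
\end{equation}

Besides $S$ we shall need the polynomials
\[
S_b(x)=-\frac{(1+bx)T'(x)}{n\sqrt{1-b^2}}=\frac{1+bx}{\sqrt{(1-b^2)(1-x^2)}}\,S(x),\qquad -1<b<1 .
\]
The factor in front of $S$ is at least $1$, because $(1+bx)^2-(1-b^2)(1-x^2)=(b+x)^2$.

For $\widetilde S=S$ the next lemma is the argument of \cite{SD}. Comparison with polynomials having $n$ points of alternation is also standard, cf.\ \cite[Section 2]{Sh2}.

\begin{lem}\label{lzero}
Let $\deg P\le n$, $\|P\|<1$, $c\in\mathbb R$, and $H=T\cos c+\widetilde S\sin c-P$. Then $H^{(j)}$ and $H^{(j+1)}$ have no common zero in $(-1,1)$ in either of the following cases:
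\begin{itemize}
\item[\rm(i)] $\widetilde S=S_b$ and $0\le j\le n-1$;
\item[\rm(ii)] $\widetilde S=S$ and $1\le j\le n-1$.
\end{itemize}
\end{lem}

\begin{proof}
Changing the sign of $H$ and $P$ if necessary, we may assume $0\le c<\pi$. Let $x_0<\dots<x_{n-1}$ be the points with $n\theta=c+l\pi$, $l=0,\dots,n-1$. There
\[
(-1)^l(T\cos c+\widetilde S\sin c)(x_l)\ge\cos^2c+\sin^2c=1,
\]
and so $(-1)^lH(x_l)>0$.

In case (i), and in case (ii) if $c=0$, the function $H$ is a polynomial of degree at most $n$ with at least $n-1$ sign changes. Hence its degree is at least $n-1$, and all its zeros are real and simple. By Rolle's theorem the zeros of $H^{(j)}$ are simple, too.

Let now $\widetilde S=S$ and $0<c<\pi$, so that $H=\cos(n\theta-c)-P$. The derivative $H'$ takes the sign $(-1)^l$ somewhere in $(x_{l-1},x_l)$, $1\le l\le n-1$. In addition, $H'\to+\infty$ as $x\to-1$, and $(-1)^nH'\to+\infty$ as $x\to1$. Thus $H'$ has at least $n$ distinct zeros in $(-1,1)$, and $H^{(j)}$ has at least $n+1-j$. If $H^{(j)}$ had a multiple zero, then by Rolle's theorem $H^{(n+1)}=S^{(n+1)}\sin c$ would have a zero, contrary to (\ref{snz}).
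\end{proof}

\begin{cor}\label{cell}
If $\deg P\le n$ and $\|P\|<1$, then $(P^{(j)}(x),P^{(j+1)}(x))$ lies in the interior of $E_j(x)$ for $0\le j\le k$ and $x\in(-1,1)$.
\end{cor}

\begin{proof}
For $j=0$ this follows from (\ref{bs}). If it failed for some $j\ge1$, then for some $0<\lambda\le1$ the point belonging to $\lambda P$ would be a boundary point of $E_j(x)$, say the one with $w=e^{-ic}$. This contradicts Lemma \ref{lzero}(ii) for $\lambda P$.
\end{proof}

\subsection{The phase and the comparison functions}

By (\ref{logder}) the argument of $Z_k$ is strictly increasing. It is bounded, since $\Re Z_k=T^{(k)}$ has finitely many zeros. Its limit at $-1$ is an odd multiple of $\pi/2$, since $T^{(k)}/A\to0$ there. So there are a sign $\varepsilon=\pm1$ and a continuous increasing function $\psi$ on $[-1,1)$ such that
\begin{equation}\label{psi}
\varepsilon Z_k=-iAe^{i\psi},\qquad \psi(-1)=0,\qquad \psi'=\frac{C_k}A=\frac A\rho .
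\end{equation}
For real $a$ define $Y_a=\Re(\varepsilon e^{-ia}Z_{k-1})$ and $y_a=Y_a'$. Then $(Y_a(x),y_a(x))$ is a boundary point of $E_{k-1}(x)$, and by (\ref{psi}) and (\ref{quot})
\begin{equation}\label{ya}
y_a=A\sin(\psi-a),\qquad Y_a=Dy_a-B\cos(\psi-a).
\end{equation}
In particular, $Y_0=\varepsilon T^{(k-1)}$ and
\begin{equation}\label{tk}
|T_n^{(k)}|=A|\sin\psi| .
\end{equation}

Let $P$ be of degree at most $n$ with $\|P\|<1$, and write
\begin{equation}\label{Ff}
F=P^{(k-1)},\qquad f=P^{(k)}.
\end{equation}
We record Corollary \ref{cell} in the three forms in which it will be used.

First, $|f|<A$, and (\ref{ell1}) with $j=k$ says that
\begin{equation}\label{lip}
\left|\frac d{dx}\arcsin\frac{f(x)}{A(x)}\right|<\psi'(x).
\end{equation}
Note that $f/A\to0$ as $x\to-1$.

Secondly, if
\[
V_j(x,s)=s\,\frac{|A_j'(x)|}{A_j(x)}+C_j(x)\sqrt{1-\frac{s^2}{A_j(x)^2}},\qquad 0\le s\le A_j(x),
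\]
then (\ref{ell1}) and Proposition \ref{pmono} give, for $0\le j\le k$,
\begin{equation}\label{V}
|P^{(j+1)}(x)|<V_j(x,|P^{(j)}(x)|)\le V_j(\xi,|P^{(j)}(x)|),\qquad -1<\xi\le x\le0 .
\end{equation}

Finally, let
\[
U(x,v)=D(x)v+B(x)\sqrt{1-\frac{v^2}{A(x)^2}},\qquad 0\le v\le A(x).
\]
For $x\le0$ this is a decreasing function of $v$, and (\ref{ell2}) gives
\begin{equation}\label{U}
F(x)<U(x,f(x))\le B(x)\qquad\mbox{if } -1<x\le0,\ f(x)\ge0 .
\end{equation}

The comparison functions attain the bounds $U$ and $V_k$ on the second half of an arch. Indeed, by (\ref{ya}) and (\ref{psi}), if $x\le0$ and $\pi/2\le\psi(x)-a\le\pi$, then
\begin{equation}\label{desc}
Y_a(x)=U(x,y_a(x)),\qquad y_a'(x)=-V_k(x,y_a(x)).
\end{equation}

\section{The derivatives at the midpoint}\label{smid}

As $x$ leaves the origin, the ellipse $E_j(x)$, $j\ge1$, tilts faster than it grows, so it need not contain $E_j(0)$. It does contain that part of $E_j(0)$ which comes from polynomials.

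\begin{prop}\label{pmid}
If $\deg P\le n$ and $\|P\|<1$, then $(P^{(k-1)}(0),P^{(k)}(0))$ lies in the interior of $E_{k-1}(z)$ for every $z\in(-1,0]$.
\end{prop}

\begin{proof}
Put $j=k-1$ and $(u,v)=(P^{(j)}(0),P^{(j+1)}(0))$. It is enough to show that $(u,v)\in E_j(z)$, for this can then be applied to $\lambda P$ with some $\lambda>1$.

\medskip\noindent{\it Step 1. The filled ellipse
\[
\Sigma=\{(u_1,v_1):\ N_ju_1^2+v_1^2\le N_jA_j(0)^2\}
\]
is contained in $E_j(z)$.}

Let $\omega_l=C_l(0)/A_l(0)$. Since $A_l'(0)=0$, we have $Z_{l+1}(0)=i\omega_lZ_l(0)$, and (\ref{ode}) yields $\omega_l\omega_{l+1}=N_l$. Thus $\omega_0=\omega_1=n$. Using $N_l^2\ge N_{l-1}N_{l+1}$ we get by induction that $N_l\le\omega_l^2\le N_{l-1}$ for $1\le l\le k$. Therefore
\begin{equation}\label{omega}
\sqrt{N_j}\,A_j(0)\le C_j(0)\le nA_j(0).
\end{equation}

A boundary point of $E_j(z)$ is of the form $(Y(z),Y'(z))$, where $Y=\Re(wZ_j)$, $|w|=1$. By (\ref{ode}) the Sonin function of $Y$ satisfies
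\[
(N_jY^2+\sigma Y'^2)'=4jxY'^2,
\]
so it is smallest at $0$. The point $(Y(0),Y'(0))$ lies on the boundary of $E_j(0)$, which has semi-axes $A_j(0)$ and $C_j(0)$ along the coordinate axes. Hence, by (\ref{omega}),
\[
N_jY(z)^2+Y'(z)^2\ge N_jY(0)^2+Y'(0)^2\ge N_jA_j(0)^2 .
\]
So the boundary of $E_j(z)$ does not meet the interior of $\Sigma$. As $E_j(z)$ contains the origin, it contains $\Sigma$.

\medskip\noindent{\it Step 2. The position of $(u,v)$.}

Let $t_l=T^{(l)}(0)$. Exactly one of $t_j$ and $t_{j+1}$ is zero, $t_{j+2}=-N_jt_j$, and
\[
S_b^{(l)}(0)=-\frac{t_{l+1}+lb\,t_l}{n\sqrt{1-b^2}}.
\]
Lemma \ref{lzero}(i) and the argument of Corollary \ref{cell} show that
\begin{equation}\label{w12}
(u,v)=w_1(t_j,t_{j+1})+w_2\bigl(S_b^{(j)}(0),S_b^{(j+1)}(0)\bigr),\qquad w_1^2+w_2^2\le1,
\end{equation}
whenever the two vectors on the right are linearly independent. They are independent in both cases below.

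Suppose first that $t_{j+1}=0$. For $b=0$ the ellipse (\ref{w12}) has semi-axes $|t_j|\le A_j(0)$ and $N_j|t_j|/n\le\sqrt{N_j}A_j(0)$. So $(u,v)\in\Sigma\subset E_j(z)$.

Suppose next that $t_j=0$. We use the coordinates $\alpha=nu/t_k$, $\beta=v/t_k$, and put $\kappa=k/n$, $\gamma=\sqrt{1-\kappa^2}$. Now (\ref{w12}) reads $\alpha=-w_2/\sqrt{1-b^2}$, $\beta=w_1+\kappa b\alpha$, and therefore
\[
(1-b^2)\alpha^2+(\beta-\kappa b\alpha)^2\le1 .
\]
By continuity this holds for $b=\pm1$ as well. Choosing the sign of $b$ suitably we obtain
\begin{equation}\label{ab}
\alpha^2+\beta^2+2\kappa b|\alpha\beta|-\gamma^2b^2\alpha^2\le1,\qquad 0\le b\le1 .
\end{equation}
If $\kappa|\beta|<\gamma^2|\alpha|$, then $b=\kappa|\beta|/(\gamma^2|\alpha|)$ gives
\begin{equation}\label{small}
\alpha^2+\beta^2/\gamma^2\le1 .
\end{equation}
If $\kappa|\beta|\ge\gamma^2|\alpha|$, then we take $b=1$ in (\ref{ab}), which gives $|\beta|+\kappa|\alpha|\le1$. In this case $(|\alpha|,|\beta|)$ lies in the triangle with vertices $(0,0)$, $(0,1)$ and $(\kappa,\gamma^2)$, and the last vertex satisfies (\ref{small}). So in either case $(u,v)$ belongs to the convex hull of the ellipse (\ref{small}) and of the two points $(u,v)=(0,\pm t_k)$.

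It remains to see that these are contained in the convex set $E_j(z)$. The point $(0,t_k)$ belongs to $E_j(0)$ (take $w=1$), so $|t_k|\le C_j(0)\le C_j(z)$. By (\ref{ell1}) this means that $(0,\pm t_k)\in E_j(z)$. In the original coordinates the semi-axes of (\ref{small}) are, in view of (\ref{omega}),
\[
|t_k|/n\le A_j(0)\qquad\mbox{and}\qquad \gamma|t_k|\le\sqrt{N_k}\,A_j(0)\le\sqrt{N_j}\,A_j(0).
\]
Hence that ellipse lies in $\Sigma$, and Step 1 completes the proof.
\end{proof}

\section{Comparison at two different points}\label{stwo}

In this section and the next, $\deg P\le n$, $\|P\|<1$, and $F$, $f$ are as in (\ref{Ff}). The following proposition plays the role that Kolmogorov's comparison theorem plays on the real line.

\begin{prop}\label{ptwo}
Let $-1<\xi\le x\le0$, and let $Y=Y_a$, $y=y_a$, where $0<\psi(\xi)-a<\pi$. Suppose that
\begin{equation}\label{upper}
(Y/A_{k-1})'(\xi)>0 .
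\end{equation}
If $F(x)=Y(\xi)$, then $f(x)<y(\xi)$.
\end{prop}

By (\ref{ell1}), condition (\ref{upper}) means that $(Y(\xi),y(\xi))$ is the upper end of a nondegenerate vertical chord of $E_{k-1}(\xi)$.

\begin{proof}
If $Y(\xi)\le0$, then $Y(\xi)A_{k-1}'(\xi)\ge0$, and (\ref{upper}) gives $y(\xi)=V_{k-1}(\xi,|Y(\xi)|)$. In this case the claim is (\ref{V}).

Let $Y(\xi)>0$. Since $Dy\le0$ at $\xi$, it follows from (\ref{ya}) that $\psi(\xi)-a>\pi/2$. Put $d=x-\xi$, and let $z$ be the largest point of $[\xi,-d]$ with $\psi(z)\le a+\pi$. Then (\ref{desc}) is valid on $[\xi,z]$.

Assume, contrary to the claim, that $f(x)\ge y(\xi)$, and consider
\[
G(s)=f(s+d)-y(s),\qquad \xi\le s\le z.
\]
We have $G(\xi)\ge0$. At any zero $s$ of $G$, (\ref{V}) with $j=k$ and (\ref{desc}) give
\[
f'(s+d)>-V_k(s,y(s))=y'(s),
\]
that is, $G'(s)>0$. Hence $G\ge0$ on $[\xi,z]$. Integrating, and using $F(\xi+d)=Y(\xi)$, we conclude that
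\begin{equation}\label{contra}
F(z+d)\ge Y(z),\qquad f(z+d)\ge y(z)\ge0 .
\end{equation}

There are two possibilities for $z$. If $\psi(z)=a+\pi$, then by (\ref{U}), Proposition \ref{pmono} and (\ref{ya})
\[
F(z+d)<B(z+d)\le B(z)=Y(z).
\]
Otherwise $z+d=0$. By Proposition \ref{pmid} the point $(F(0),f(0))$ lies in the interior of $E_{k-1}(z)$, and therefore
\[
F(0)<U(z,f(0))\le U(z,y(z))=Y(z).
\]
Both conclusions contradict (\ref{contra}).
\end{proof}

\section{The estimate on an interval of constant sign}\label{sarch}

\begin{prop}\label{parch}
Let $-1\le x_0<t\le0$. Suppose that $f$ has no zero in $(x_0,t)$, and that either $x_0=-1$ or $f(x_0)=0$. Let $a=\psi(x_0)$, and let $t^*$ be the largest point of $[x_0,t]$ with $\psi(t^*)\le a+\pi$. Then
\begin{equation}\label{arch}
\int_{x_0}^t\Phi(|f|)\le\int_{x_0}^{t^*}\Phi(y_a).
\end{equation}
\end{prop}

In the last step of the proof the value of $F$ is taken as a new variable. This device was used for trigonometric polynomials by Calder\'on and Klein \cite{CK}; see also \cite{BN1} for related comparisons on the real line.

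\begin{proof}
Replacing $P$ by $-P$ if necessary, we may assume that $f>0$ on $(x_0,t)$. Write $Y=Y_a$, $y=y_a$. We have
\begin{equation}\label{start}
F(x_0)>Y(x_0).
\end{equation}
Indeed, if $x_0>-1$, then $Y(x_0)=-B(x_0)$, while $|F(x_0)|<B(x_0)$ by (\ref{ell2}). If $x_0=-1$, then $Y=\varepsilon T^{(k-1)}$ and $Y'>0$ near $-1$. Consecutive derivatives of $T$ have opposite signs at $-1$, so $Y(-1)=-|T_n^{(k-1)}(-1)|$, and (\ref{start}) follows from (\ref{end}) and $\|P\|<1$.

If $f<y$ on the whole of $(x_0,t^*]$, then $y(t^*)>0$, so $t^*=t$, and (\ref{arch}) is clear. Suppose that this is not the case. By (\ref{lip}) we have $f<y$ as long as $0<\psi-a\le\pi/2$. So there is a first point $x_1\in(x_0,t^*]$ with $f(x_1)=y(x_1)$, and $\psi(x_1)-a>\pi/2$. Now (\ref{U}) and (\ref{desc}) show that $F(x_1)<Y(x_1)$. In view of (\ref{start}) there is a point $x_2\in(x_0,x_1)$ such that
\begin{equation}\label{x2}
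F(x_2)=Y(x_2),\qquad f<y\quad\mbox{on }(x_0,x_2].
\end{equation}

We claim that (\ref{upper}) holds at every $\xi\in[x_2,t^*)$. It holds at $x_2$, because there the boundary point $(Y,y)$ of $E_{k-1}(x_2)$ lies vertically above the interior point $(F,f)$. By (\ref{logder}), $Y/A_{k-1}$ is the cosine of a function with positive derivative. So at the first zero of $(Y/A_{k-1})'$ after $x_2$ we must have $Y=A_{k-1}$, and hence $y=A_{k-1}'$. This is impossible in $(x_2,t^*)$, where $y>0\ge A_{k-1}'$, and the claim follows.

Next we show that
\begin{equation}\label{behind}
F(x)<Y(\min(x,t^*)),\qquad x_2<x<t .
\end{equation}
By Proposition \ref{ptwo} with $\xi=x$, the function $F-Y$ has negative derivative at each of its zeros in $[x_2,t^*)$. This gives (\ref{behind}) for $x<t^*$. If $t^*\le x<t$, then $\psi(t^*)=a+\pi$, and by (\ref{U})
\[
F(x)<B(x)\le B(t^*)=Y(t^*).
\]

The function $F$ increases on $[x_2,t]$, the function $Y$ increases on $[x_2,t^*]$, and they agree at $x_2$. Thus, by (\ref{behind}), the equation $Y(\xi(x))=F(x)$ defines a smooth increasing function on $(x_2,t)$ with
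\[
x_2<\xi(x)<\min(x,t^*),\qquad f(x)=y(\xi(x))\,\xi'(x).
\]
Proposition \ref{ptwo} gives $f(x)<y(\xi(x))$. Since $\Phi(s)/s$ is nondecreasing,
\[
\int_{x_2}^t\Phi(f)=\int_{x_2}^t\frac{\Phi(f(x))}{f(x)}\,y(\xi(x))\,\xi'(x)\,dx
\le\int_{x_2}^t\Phi(y(\xi(x)))\,\xi'(x)\,dx\le\int_{x_2}^{t^*}\Phi(y).
\]
On $(x_0,x_2]$ we use the pointwise estimate in (\ref{x2}), and (\ref{arch}) follows.
\end{proof}

\section{Proof of Theorem \ref{thlocal}}\label{sproof}

By the {\it tent} over an interval $[a,a']$ we mean the function that is equal to $\min(s-a,a'-s)$ for $s\in[a,a']$, and to $0$ elsewhere. Let $\chi_0(s)={\rm dist}(s,\pi\mathbb Z)$. Lebesgue measure is denoted by $|\cdot|$.

\begin{lem}\label{ltent}
Let $\chi$ be a finite sum of tents over non-overlapping subintervals of $[0,\infty)$, each of length at most $\pi$. If $0<\eta<\pi/2$ and $w\ge0$ is nonincreasing on $(0,\infty)$, then
\[
\int_{\{s>0:\ \chi(s)>\eta\}}w(s)\,ds\le\int_{\{s>0:\ \chi_0(s)>\eta\}}w(s)\,ds .
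\]
\end{lem}

\begin{proof}
The sets $\{w>\lambda\}$ are intervals starting at $0$. So it is enough to show that $\mu\le\mu_0$ for every $\tau>0$, where
\[
\mu=|\{\chi>\eta\}\cap[0,\tau]|,\qquad \mu_0=|\{\chi_0>\eta\}\cap[0,\tau]| .
\]
Suppose that the first set meets exactly $q\ge1$ of the subintervals. Each of them contributes at most $\pi-2\eta$ to $\mu$. Each has a piece of length $\eta$ at both ends on which $\chi\le\eta$, and all these pieces, except possibly the last, lie in $[0,\tau]$. Hence
\[
\mu\le\min\bigl(q(\pi-2\eta),\ \tau-(2q-1)\eta\bigr).
\]
If $\tau\ge q\pi-\eta$, then $\mu_0\ge q(\pi-2\eta)$. If $\tau<q\pi-\eta$, then $\mu_0\ge\tau-(2q-1)\eta$, because the part of $[0,q\pi-\eta]$ where $\chi_0\le\eta$ has measure $(2q-1)\eta$. In both cases $\mu\le\mu_0$.
\end{proof}

We now prove (\ref{local}). We may assume that $\|P\|<1$, since otherwise we can consider $\lambda P$ and let $\lambda\nearrow1$. We may also assume $f=P^{(k)}\not\equiv0$. Let $x_1<\dots<x_r$ be the distinct zeros of $f$ in $(-1,t)$, where possibly $r=0$. Put $x_0=-1$, $x_{r+1}=t$ and $a_l=\psi(x_l)$. Let $\chi$ be the sum of the tents over the intervals
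\[
[a_l,\min(a_{l+1},a_l+\pi)],\quad 0\le l<r,\qquad\mbox{and}\qquad [a_r,a_r+\pi].
\]

For every $0\le l\le r$ we have
\begin{equation}\label{piece}
\int_{x_l}^{x_{l+1}}\Phi(|f|)\,dx\le\int_{x_l}^{x_{l+1}}\Phi\bigl(A\sin\chi(\psi)\bigr)\,dx .
\end{equation}
In fact, if $l<r$ and $a_{l+1}-a_l\le\pi$, then $f/A$ tends to $0$ at both ends of the interval, and (\ref{lip}) gives the pointwise estimate $|f|\le A\sin\chi(\psi)$. In all other cases (\ref{piece}) is Proposition \ref{parch}.

Add up these inequalities, and take $s=\psi(x)$ as a new variable. By (\ref{psi}) we have $A\,dx=\rho\,ds$. If $\Phi'$ is the right derivative of $\Phi$, then
\[
\Phi(A\sin\chi)=\int_0^\chi\Phi'(A\sin\eta)\,A\cos\eta\,d\eta ,
\]
and so
\begin{equation}\label{cake}
\int_{-1}^t\Phi(|f|)\,dx\le\int_{-1}^t\Phi\bigl(A\sin\chi(\psi)\bigr)\,dx
=\int_0^{\pi/2}\cos\eta\int_{\{s>0:\ \chi(s)>\eta\}}w_\eta(s)\,ds\,d\eta .
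\end{equation}
Here
\[
w_\eta(\psi(x))=\Phi'(A(x)\sin\eta)\,\rho(x),\qquad -1<x\le t,
\]
and $w_\eta(s)=0$ for $s>\psi(t)$.

Since $\Phi'$ is nonnegative and nondecreasing, Proposition \ref{pmono} shows that $w_\eta$ is nonnegative and nonincreasing. By Lemma \ref{ltent}, the right-hand side of (\ref{cake}) does not decrease if $\chi$ is replaced by $\chi_0$. After this replacement it is equal to
\[
\int_{-1}^t\Phi(A|\sin\psi|)\,dx=\int_{-1}^t\Phi(|T_n^{(k)}|)\,dx,
\]
see (\ref{tk}). This proves (\ref{local}).

The statement for $[-t,1]$ follows by considering $P(-x)$. The sum of the two inequalities with $t=0$ is (\ref{conj}).\qed

\section{Entire and rational functions}\label{srat}

\subsection{Proof of Theorem \ref{thentire}}

We use Levitan's polynomials, see \cite{Ak}. The function $H(\zeta)=h(\zeta^2)$ is even and entire, and $|H(\zeta)|\le e^{|\Im\zeta|}$. Let $J(\theta)=(2\sin(\theta/2)/\theta)^2$, for which $\sum_lJ(\theta+2\pi l)=1$, and put
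\[
\tau_n(\theta)=\sum_{l\in\mathbb Z}H(n(\theta+2\pi l))\,J(\theta+2\pi l),\qquad\theta\in\mathbb R.
\]
The function $H(n\theta)J(\theta)$ is integrable and of exponential type at most $n+1$, so its Fourier transform vanishes outside $(-n-1,n+1)$. Hence $\tau_n$ is an even real trigonometric polynomial of degree at most $n$, and $|\tau_n|\le1$. Write $\tau_n(\theta)=P_n(\cos\theta)$.

On the real line $|\tau_n(\theta)-H(n\theta)|\le2(1-J(\theta))$, and in the plane $|\tau_n(\zeta/n)|\le e^{|\Im\zeta|}$. By Vitali's theorem $\tau_n(\zeta/n)\to H(\zeta)$ locally uniformly. Since $2n^2(1-\cos(\zeta/n))\to\zeta^2$, it follows that
\[
P_n\left(1-\frac u{2n^2}\right)\to h(u),\qquad\mbox{and similarly}\qquad T_n\left(1-\frac u{2n^2}\right)\to\cos\sqrt u,
\]
locally uniformly in the plane, together with all derivatives. Now apply Theorem \ref{thlocal} to $P_n$ on $[1-L/(2n^2),1]$ with the convex function $\Phi(s/(2n^2)^k)$, and let $n\to\infty$.\qed

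\subsection{Proof of Theorem \ref{thrat}}\label{ssrat}

Assume $\|R_n\|=1$. The positive constants $c$, $C$ below depend only on $K$, $k$ and $p$.

Write each pole as $a=(v_a+1/v_a)/2$ with $|v_a|<1$. Then $|v_a|\le1-c$. The Blaschke product
\[
\mathcal B(v)=\prod_a\frac{v-v_a}{1-\overline{v_a}v}
\]
has real coefficients, and $\mathcal B(1)=1$. In a strip $|\Im\theta|<c$ we can write $\mathcal B(e^{i\theta})=e^{i\Theta(\theta)}$, where $\Theta$ is analytic, real on the real line, $\Theta(0)=0$, and $|\Theta'|,|\Theta''|\le Cn$.

For $z=(v+1/v)/2$, $|v|<1$, we have $g(z,a)=\log|(1-\overline{v_a}v)/(v-v_a)|$. Therefore
\[
m:=\Theta'(0)=\sum_a\frac{1-|v_a|^2}{|1-v_a|^2}=\sqrt2\,M_+,\qquad cn\le m\le Cn .
\]
Consequently,
\begin{equation}\label{theta}
\Theta(\zeta/m)=\zeta+O(|\zeta|^2/n)
\end{equation}
on any fixed disk, for large $n$. The function $R_n((v+1/v)/2)\mathcal B(v)$ is analytic in the closed unit disk. The maximum principle and symmetry with respect to the real line give
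\begin{equation}\label{bw}
|R_n(\cos\theta)|\le e^{|\Im\Theta(\theta)|}\le e^{Cn|\Im\theta|},\qquad|\Im\theta|<c .
\end{equation}

By (\ref{theta}) and (\ref{bw}), for any sequence of such $R_n$ the functions
\[
h_n(u)=R_n\left(1-\frac u{2m^2}\right)
\]
have a subsequence that converges locally uniformly in the plane, and every such limit satisfies the assumptions of Theorem \ref{thentire}. Since $2m^2=(2M_+)^2$, we obtain for each fixed $L$
\begin{equation}\label{edge}
\begin{split}
\int_{1-L/(2m^2)}^1|R_n^{(k)}|^p&=(2M_+)^{2kp-2}\int_0^L|h_n^{(k)}|^p\\
&\le(c_{k,p}+o(1))(2M_+)^{2kp-2},
\end{split}
\end{equation}
uniformly in $R_n$. The same holds at $-1$ with $M_-$.

Let now $d=1-|x|\ge n^{-2}$. The disk about $x$ of radius $\sqrt d/(2n)\le d/2$ has distance at least $d/2$ from $\pm1$. On this disk the derivative of $\theta=\arccos z$ is at most $C/\sqrt d$ in modulus, so $|\Im\theta|\le C/n$ there. For large $n$, (\ref{bw}) and Cauchy's estimate give
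\[
|R_n^{(k)}(x)|\le C(n/\sqrt d)^k .
\]
Since $kp>2$, for large $L$ the part of the integral that is not covered by the two estimates (\ref{edge}) is at most $CL^{1-kp/2}n^{2kp-2}$. As $M_\pm\ge cn$ and $L$ is arbitrary, (\ref{rat}) follows.\qed

\section{Proof of the sharpness}\label{ssharp}

\subsection{The case of equality in Theorem \ref{thmain}}

Let $\Phi$ be strictly increasing with $\Phi(0)=0$. Let $\|P\|\le1$, $P\ne\pm T_n$ and $P^{(k)}\not\equiv0$. The case $k=n$ was settled after (\ref{end}).

Suppose first that $2\le k\le n-1$. Then (\ref{end}) is strict for both $j=k-1$ and $j=k$. Let $a_1$ be the number from Section \ref{sproof} for $t=0$; it is the same for all $\lambda P$, $0<\lambda<1$. Choose an interval $I=[-1,-1+\delta]$ on which
\[
|P^{(k-1)}|<|T_n^{(k-1)}|,\qquad|P^{(k)}|<|T_n^{(k)}|,\qquad\psi<\tfrac12\min(a_1,\pi).
\]
Consider the proof of (\ref{piece}) for $l=0$ and $\lambda P$. On $I$ the integrand on the right is $\Phi(|T_n^{(k)}|)$. If the point $x_2$ of (\ref{x2}) occurs in that proof, then it lies to the right of $I$, because $|F|<|Y_0|$ on $I$. So on $I$ only the pointwise comparison of the integrands was used. Hence the two sides of (\ref{piece}) differ by at least
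\[
\int_I\left(\Phi(|T_n^{(k)}|)-\Phi(|P^{(k)}|)\right)>0 .
\]
This bound does not depend on $\lambda$, and therefore (\ref{conj}) is strict.

Let now $k=1$. The function
\[
\Delta(s)=\int_{-1}^1(|T_n'|-s)_+-\int_{-1}^1(|P'|-s)_+,\qquad s\ge0,
\]
is continuous, and it is nonnegative by (\ref{conj}). The polynomial $P$ has at most $n$ intervals of monotonicity. Its total variation could be $2n$ only if it took the values $\pm1$ alternately at $n+1$ points, that is, only if $P=\pm T_n$. Thus $\Delta(0)>0$. We have $\Phi(y)=\int_{[0,\infty)}(y-s)_+\,d\nu(s)$ with a positive measure $\nu$, and the support of $\nu$ contains $0$ because $\Phi$ is strictly increasing. So the difference of the two sides of (\ref{conj}) is $\int\Delta\,d\nu>0$.

This completes the proof of Theorem \ref{thmain}. Corollary \ref{corlp} is the case $\Phi(s)=s^p$.\qed

\subsection{Proof of Theorem \ref{thsharp}}

Let $\mathcal B$ and $\Theta$ be formed from the given points as in Section \ref{ssrat}. By the symmetry of these points $\mathcal B(1/v)=1/\mathcal B(v)$. So
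\[
R_n\left(\frac{v+1/v}2\right)=\frac12\left(\mathcal B(v)+\frac1{\mathcal B(v)}\right)
\]
defines a real rational function with exactly the prescribed poles. This is the classical Chebyshev--Markov function. We have $R_n(\cos\theta)=\cos\Theta(\theta)$, and $\|R_n\|=1$.

By (\ref{theta}), $h_n(u)\to\cos\sqrt u$ locally uniformly. Hence the integral in (\ref{edge}) equals
\[
(2M_+)^{2kp-2}\left(\int_0^L\left|\frac{d^k}{du^k}\cos\sqrt u\right|^pdu+o(1)\right).
\]
Since $\mathcal B(-1)=\pm1$, the same computation applies at $-1$. Adding the two contributions, and letting first $n\to\infty$ and then $L\to\infty$, we see that the ratio of the two sides of (\ref{rat}) has lower limit at least $1$. Together with Theorem \ref{thrat} this proves the claim.\qed

\end{document}
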